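\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\FavC}{\Fav_{\mathcal{C}}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title[The Favard curve length of the four-corner Cantor set]{A short proof of the upper and lower bounds on the \\ Favard curve length for the four-corner Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Favard curve length of a planar set measures how likely a random translate of a fixed curve is to meet the set.
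Cladek, Davey and Taylor proved that for the $n$th generation of the four-corner Cantor set it lies between constant multiples of $n^{-1}$ and $n^{-1/p}$, for every $p>6$.
Their upper bound rests on the power law of Nazarov, Peres and Volberg.
We give a short proof of both bounds from first principles, the power law included.
The combinatorial half of the proof of the power law is replaced by a difference of two squares.
The resulting argument works for every $p>4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E \subset [0,1]^2$ be compact.
In the {\bf Buffon needle problem}, one chooses a random line through the unit square and asks whether it meets $E$.
The probability that it does is proportional to the {\bf Favard length} $\Fav(E)$, the integral over all directions of the length of the orthogonal projection of $E$.
In the {\bf Buffon curve problem}, the line is replaced by a random translate $z+\mathcal{C}$ of a fixed curve.
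This translate meets $E$ exactly when $z \in E-\mathcal{C}$, which leads to the following definition from \cite{CDT22}.

\begin{defn}[Favard curve length]
The {\em Favard curve length} of $E$ with respect to a curve $\mathcal{C}\subset\R^2$ is $\FavC(E) = |E-\mathcal{C}|$.
\end{defn}

Here $|\cdot|$ is Lebesgue measure.
We write $X \lesssim Y$ if $X \le CY$ with $C$ depending at most on the curve and on the exponent $p$ below, and $X\simeq Y$ if $X\lesssim Y\lesssim X$.

The generations of the four-corner Cantor set are given by
\begin{equation}
\label{KnDefn}
K_0=[0,1]^2, \qquad K_{n+1}=\bigcup_{e\in\{0,1\}^2}\tfrac14\left(K_n+3e\right).
\end{equation}
They are nested, and $K_n$ consists of $4^n$ squares of side $4^{-n}$.
Mattila \cite{Mat90} showed that $\Fav(K_n)\gtrsim n^{-1}$, and Bateman and Volberg \cite{BaV10} gained a factor of $\log n$.
The first explicit upper bound is due to Peres and Solomyak \cite{PS02}, and the first power law was obtained in \cite{NPV10}.

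\begin{thm}[Nazarov, Peres, Volberg]
\label{NPVThm}
If $p>6$, then $\Fav(K_n)\lesssim n^{-1/p}$ for all $n\in\N$.
\end{thm}

\noindent
By refining the combinatorial part of their argument, Marshall \cite{Mar26} extended the range to $p>5$, which is the best that we know of in the literature.

We prove the next two theorems.
They are the main results of Cladek, Davey and Taylor \cite{CDT22}, where the first is stated for $p>6$.

\begin{thm}[Upper bound]
\label{upperBd}
Suppose that $\mathcal{C}$ is a piecewise $C^1$ curve of finite length whose unit tangent vector is piecewise bi-Lipschitz.
If $p>4$, then $\FavC(K_n)\lesssim n^{-1/p}$ for all $n\in\N$.
\end{thm}

\begin{thm}[Lower bound]
\label{lowerBd}
Suppose that $\mathcal{C}$ is a piecewise $C^1$ curve whose unit tangent vector is piecewise bi-Lipschitz.
Then $\FavC(K_n)\gtrsim n^{-1}$ for all $n\in\N$.
\end{thm}

The known route to the upper bound has three stages.
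The first compares curves with lines by covering the curved fibers with thin strips or rectangles; it is carried out in \cite{CDT22} and, for general families of projections, by \L aba, McDonald and Taylor \cite{LMT26}.
The other two make up the proof of Theorem \ref{NPVThm}, which both papers quote.
They are a combinatorial study of stacks of squares, which shows that a long projection forces an $L^2$ bound on the counting functions, and a Fourier argument, which shows that this bound holds for few directions.

Our main simplification is in the second stage.
The indicator function of a long projection is, at a suitable generation, almost fixed by the operator that expresses self-similarity.
Factoring a difference of two squares then gives the $L^2$ bound (Lemma \ref{lowLem}), with no maximal function, stopping time, or count of stacks.
The first stage becomes one application of Taylor's formula, and the third ends in a single inequality that we integrate over the directions.
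We use neither Theorem \ref{NPVThm} nor any other result on projections.

Several ingredients are borrowed.
The idea of linearizing the curve on the copies of $K_m$ inside $K_{2m}$ is from \cite{CDT22}.
The Fourier stage is a rearrangement of that in \cite{NPV10}: the Riesz products, Salem's positivity trick, the splitting of frequencies into ranges, the telescoping product of cosines, and the averaging over slopes near its zeros all appear there.
Exact fixed points of the self-similarity operator are familiar from work on self-similar tiles \cite{Ken97, LW96}, and the successive differences of projection lengths were used by Bongers \cite{Bon19} to prove lower bounds.
For Theorem \ref{lowerBd} we claim no new method.
Our proof is the energy argument of \cite{Mat90}, which Bongers and Taylor \cite{BT23} adapted to curves, with their transversality framework replaced by a classical change of variables from restriction theory \cite{Fef70}.

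Section \ref{Curves} puts the curve in a normal form.
Theorem \ref{upperBd} is proved in Section \ref{UBS}, and Theorem \ref{lowerBd} in Section \ref{LBS}.

\section{The curves}
\label{Curves}

On each piece of $\mathcal{C}$ the unit tangent vector is injective, so its angle is a multiple of $\pi/4$ at only finitely many points.
Cut the curve at these points.
Since $|K_n-\mathcal{C}|$ is monotone and subadditive in $\mathcal{C}$, it is enough to prove the upper bound for the closure of each resulting arc, and the lower bound for a compact subarc of one of them.
We may also move the arc by any symmetry of the unit square, because these symmetries preserve $K_n$.

Thus we assume from now on that $\mathcal{C}=\{\gamma(s) : s\in I\}$, where $I=[s_0,s_1]$ with $s_0<s_1$, $\gamma(s)=(s,\vp(s))$, and
\begin{equation}
\label{normal}
-1\le \vp'\le 0, \qquad \la^{-1}|s-s'|\le|\vp'(s)-\vp'(s')|\le\la|s-s'| \quad \text{for } s,s'\in I.
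\end{equation}
The second condition holds for some $\la$ because, on such an arc, $s$ is a bi-Lipschitz function of arclength and the slope is a bi-Lipschitz function of the unit tangent vector.

\section{The upper bound}
\label{UBS}

For $t\in[0,1]$, let $\pi_t(x,y)=tx+y$.
We first pass from the curve to these linear projections.

\begin{lem}[From curves to lines]
\label{compLem}
For every $m\ge0$, we have $\FavC(K_{2m})\lesssim\int_0^1|\pi_t(K_m)|\,dt$.
\end{lem}

\begin{proof}
Let $r=4^{-m}$.
The vertical section of $rK_m-\mathcal{C}$ above the point $-s$ is
$$\left\{ry-\vp(s+rx) : (x,y)\in K_m,\ s+rx\in I\right\}.$$
It has diameter at most $2r$, and it is empty unless $s\in[s_0-r,s_1]$.
If $s\in I$ and $t=-\vp'(s)$, Taylor's formula places it within distance $\la r^2/2$ of $r\pi_t(K_m)-\vp(s)$.
Every component of the latter set has length at least $r^2$, so the section has measure at most $(1+\la)r|\pi_t(K_m)|$.
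Integrating in $s$ and using \eqref{normal} to change variables, we get
$$|rK_m-\mathcal{C}|\le 2r^2+\la(1+\la)\,r\int_0^1|\pi_t(K_m)|\,dt.$$
The lemma follows, since $K_{2m}$ is a union of $1/r$ translates of $rK_m$ and $r\le|\pi_t(K_m)|$.
\end{proof}

As $K_n\subset K_{2\lfloor n/2\rfloor}$, Theorem \ref{upperBd} is reduced to the following proposition.

\begin{prop}[Power law for linear projections]
\label{powerProp}
If $p>4$, then $\int_0^1|\pi_t(K_n)|\,dt\lesssim n^{-1/p}$ for all $n\in\N$.
\end{prop}

By symmetry, this integral is comparable to $\Fav(K_n)$.
A reader who is content to quote Theorem \ref{NPVThm}, as in \cite{CDT22}, therefore already has the upper bound for $p>6$.
The rest of the section proves the proposition directly.

Fix $t\in[0,1]$ and set
$$E_n=\tfrac13\pi_t(K_n)\subset\left[0,\tfrac23\right], \qquad a_n=|E_n|.$$
Let $D_k$ be the list, with repetitions, of the $4^k$ sums $\sum_{j=0}^{k-1}4^jd_j$ in which each $d_j$ is one of $0,1,t,1+t$.
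Define
$$\rho_k(\xi)=\prod_{j=0}^{k-1}\left(1+\cos(2\pi4^j\xi)\right), \qquad
\nu_k(\xi)=\rho_k(\xi)\rho_k(t\xi)=4^{-k}\Big|\sum_{d\in D_k}e^{2\pi id\xi}\Big|^2.$$
Expanding the product shows that $\rho_k$ is a trigonometric polynomial with constant term $1$ and with integer frequencies of modulus less than $4^k/3$.
Write $\sinc x=\sin(\pi x)/(\pi x)$.
Integrating the even function $\nu_k$ against $(1-|\xi|/R)_+$ gives, for every $R>0$,
\begin{equation}
\label{fejer}
\int_0^R\nu_k\ \ge\ \frac R2\,4^{-k}\sum_{d,d'\in D_k}\sinc^2\left(R(d-d')\right)\ \ge\ \frac R2.
\end{equation}
The key lemma says that if the projection is long, then little of this mass lies near the origin.

\begin{lem}[Long projections give $L^2$ bounds]
\label{lowLem}
There is an absolute constant $A\ge1$ such that
$$P_k:=\int_0^{1/2}\nu_k\le\frac{A}{a_n} \qquad\text{whenever } n\ge1 \text{ and } 0\le k\le na_n.$$
\end{lem}

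\begin{proof}
Let $Tu(x)=\sum_{d\in D_1}u(4x-d)$, so that $T^ku(x)=\sum_{d\in D_k}u(4^kx-d)$.
If $u$ and $v$ are supported in $[0,\frac23]$, then
\begin{equation}
\label{bilinear}
\langle T^ku,T^kv\rangle=4^{-k}\sum_{d,d'\in D_k}\int u(x-d)v(x-d')\,dx\le 8P_k\|u\|_1\|v\|_\infty.
\end{equation}
Indeed, only pairs with $|d-d'|\le\frac23$ contribute.
There are at most $8\cdot4^kP_k$ of them, by \eqref{fejer} with $R=\frac12$ and the bound $\sinc^2\ge\frac12$ on $[-\frac13,\frac13]$.

Since
$\sum_{m=0}^{n-1}(a_m-a_{m+1})a_m^{-2}\le\sum_{m=0}^{n-1}(a_{m+1}^{-1}-a_m^{-1})\le a_n^{-1}$,
there is an $m<n$ with
$$\delta:=a_m-a_{m+1}\le\frac{a_m^2}{na_n}.$$
Let $g=\chi_{E_m}$ and $Q_k=\|T^kg\|_2^2$.
For $|\xi|\le\frac12$ we have $|\widehat g(\xi)|\ge\int_{E_m}\cos\left(2\pi\xi(x-\frac13)\right)dx\ge a_m/2$, so Plancherel's theorem gives
\begin{equation}
\label{QP}
Q_k=\int_\R|\widehat g|^2\,\nu_k\ge\tfrac12a_m^2P_k.
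\end{equation}

By \eqref{KnDefn}, $Tg$ is the sum of the indicator functions of four sets of measure $a_m/4$ whose union is $E_{m+1}$.
Thus $g$ and $Tg$ both have integral $a_m$ and both dominate $\chi_{E_{m+1}}$, so $\|Tg-g\|_1\le2\delta$.
Also $\|Tg+g\|_\infty\le5$.
By \eqref{bilinear} and \eqref{QP},
$$Q_{k+1}-Q_k=\left\langle T^k(Tg-g),\,T^k(Tg+g)\right\rangle\le80\,\delta P_k\le\frac{160}{na_n}\,Q_k.$$
As $Q_0=a_m$, it follows that $Q_k\le e^{160}a_m$ for $k\le na_n$.
Now \eqref{QP} gives $P_k\le2e^{160}/a_m\le2e^{160}/a_n$.
\end{proof}

To compare different values of $k$, we use the weights
$$w(\xi)=\prod_{j=1}^\infty\cos^2(\pi4^{-j}\xi), \qquad W(\xi)=w(\xi)w(t\xi).$$
They take values in $[0,1]$, and since $1+\cos2x=2\cos^2x$, they satisfy
\begin{equation}
\label{scaling}
w(\xi)\rho_k(\xi)=2^kw(4^k\xi), \qquad W(\xi)\nu_k(\xi)=4^kW(4^k\xi).
\end{equation}
The next lemma, which does not involve $t$, shows that $\rho_k$ does not concentrate where $w$ is small.

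\begin{lem}[A negative moment of the weight]
\label{momentLem}
Let $p>4$ and $h_k=w^{-1/p}\rho_k$.
Then $\int_0^Yh_k\lesssim Y^{1+3/(2p)}$ for all $k\ge0$ and $Y\ge\frac12$.
\end{lem}

\begin{proof}
We may assume that $Y=4^J$ for an integer $J\ge0$.
Euler's formula $\prod_{j\ge1}\cos(2^{-j}x)=(\sin x)/x$ gives $w(\xi)w(2\xi)=\sinc^2\xi$.
Hence, by periodicity,
\begin{equation}
\label{periodize}
\int_0^Yh_k\le(\pi Y)^{2/p}\int_0^1\frac{\rho_k(\xi)}{|\sin\pi\xi|^{2/p}}\sum_{l=0}^{Y-1}w(2\xi+2l)^{1/p}\,d\xi.
\end{equation}
By \eqref{scaling}, $w(2\xi+2l)\le Y^{-1/2}\rho_J\left((2\xi+2l)/Y\right)$.
The frequencies of $\rho_J$ have modulus less than $Y/2$, so the average of the right side over $l$ is $Y^{-1/2}$.
By concavity, the sum in \eqref{periodize} is at most $Y^{1-1/(2p)}$.

Next, $\int_0^{4^{-j}}\rho_k\le2^{-j}$ for every $j\ge0$.
Indeed, the factors of $\rho_k$ with index less than $j$ are each at most $2$, and the product of the remaining ones has period $4^{-j}$ and mean $1$.
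Using the symmetry $\xi\mapsto1-\xi$, we conclude that
\[
\int_0^1\frac{\rho_k(\xi)}{|\sin\pi\xi|^{2/p}}\,d\xi\lesssim\int_0^1\xi^{-2/p}\rho_k(\xi)\,d\xi\lesssim\sum_{j\ge0}4^{2j/p}\,2^{-j}\lesssim1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{powerProp}]
We may assume that $n$ is large.
Consider a slope $t$ for which $a_n\ge n^{-1/2}$, and put
$$R=4A/a_n, \qquad N=\lfloor na_n/2\rfloor.$$
Then $N\simeq n/R$ and $2R\le\min(n,4^N)$, and Lemma \ref{lowLem} says that $P_k\le R/4$ for $k\le2N$.
By \eqref{fejer}, the measure
$$d\omega=\frac1{NR}\sum_{k=0}^{N-1}\nu_k(\xi)\,d\xi \qquad\text{on } \left[\tfrac12,R\right]$$
has total mass at least $\frac14$.
The intervals $[4^k/2,4^kR]$ with $k<N$ lie in $[0,4^{2N}/2]$ and cover each point $O(\log n)$ times.
Applying \eqref{scaling} twice, we obtain
$$\int W\,d\omega=\frac1{NR}\sum_{k=0}^{N-1}\int_{4^k/2}^{4^kR}W
\lesssim\frac{\log n}{NR}\int_0^{4^{2N}/2}W
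=\frac{\log n}{NR}\int_0^{1/2}W\nu_{2N}\le\frac{\log n}{N}.$$
By Chebyshev's inequality, $W\lesssim(\log n)/N\simeq R(\log n)/n$ on a set of $\omega$-measure at least $\frac18$.
Therefore
$$\Big(\frac n{R\log n}\Big)^{1/p}\lesssim\int W^{-1/p}\,d\omega=\frac1{NR}\sum_{k=0}^{N-1}\int_{1/2}^Rh_k(\xi)h_k(t\xi)\,d\xi.$$
Multiply by $R^{1/p-1}$.
Since $a_n\simeq1/R$, $\xi\le R$ and $k+1\le N\le n$, we arrive at
\begin{equation}
\label{pointwise}
a_n\Big(\frac n{\log n}\Big)^{1/p}\lesssim\sum_{k=0}^{n-1}\frac1{k+1}\int_{1/2}^\infty\xi^{-2+1/p}\,h_k(\xi)h_k(t\xi)\,d\xi.
\end{equation}

It remains to integrate in $t$.
Lemma \ref{momentLem} gives $\int_0^1h_k(t\xi)\,dt\lesssim\xi^{3/(2p)}$ for $\xi\ge\frac12$.
Applied on each interval $[2^{j-1},2^j]$, it also gives
$$\int_{1/2}^\infty\xi^{-2+5/(2p)}h_k(\xi)\,d\xi\lesssim\sum_{j\ge0}2^{j(4/p-1)}\lesssim1.$$
So the right side of \eqref{pointwise} has integral $O(\log n)$ over $t\in[0,1]$.
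Including the slopes with $a_n<n^{-1/2}$, we find that
$$\int_0^1|\pi_t(K_n)|\,dt\lesssim n^{-1/2}+n^{-1/p}(\log n)^{1+1/p}.$$
This holds for every $p>4$, so the logarithm is absorbed by decreasing $p$ slightly.
\end{proof}

\begin{rem}
The averaging over $l$ in Lemma \ref{momentLem} is not needed for the range $p>6$ of \cite{CDT22}.
Bounding the sum in \eqref{periodize} by $Y$ gives $\int_0^Yh_k\lesssim Y^{1+2/p}$, and the proof above then works for every $p>5$.
\end{rem}

\section{The lower bound}
\label{LBS}

Let $f=4^n\chi_{K_n}$, which has integral $1$, and define
$$F(z)=\int_If(z+\gamma(s))\,ds.$$
This function has integral $|I|$ and vanishes outside $K_n-\mathcal{C}$.
The Cauchy--Schwarz inequality gives $|I|^2\le\FavC(K_n)\int F^2$, so Theorem \ref{lowerBd} follows from the next proposition.

\begin{prop}[Second moment bound]
For every $n\in\N$, we have $\int_{\R^2}F^2\lesssim n$.
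\end{prop}

\begin{proof}
Expanding the square and translating $z$, we get
$$\int_{\R^2}F^2=\int_{K_n}f(z)\iint_{I\times I}f\left(z+\gamma(s')-\gamma(s)\right)ds\,ds'\,dz.$$
Fix $z\in K_n$ and write $\gamma(s')-\gamma(s)=(u,v)$, so that $u=s'-s$ and $v=\vp(s+u)-\vp(s)$.
By \eqref{normal}, $|v|\le|u|$, and for fixed $u\ne0$ the map $s\mapsto v$ is monotone with derivative at least $|u|/\la$ in modulus.
The integrand vanishes when $|u|>1$, so the inner double integral is at most
$$\la\iint_{|v|\le|u|\le1}\frac{f(z+(u,v))}{|u|}\,du\,dv.$$
For $0\le j<n$, the range $4^{-j-1}<|u|\le4^{-j}$ contributes $O(1)$, because a square of side $2\cdot4^{-j}$ meets $O(1)$ squares of $K_j$ and $f$ has integral $4^{-j}$ over each of them.
The range $|u|\le4^{-n}$ contributes $O(1)$ because $f\le4^n$.
Summing these $n+1$ terms and integrating against $f(z)\,dz$ finishes the proof.
\end{proof}

\end{document}
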